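\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Acon}{A_{\mathrm{con}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DynA}{\mathsf A}
\newcommand{\DynD}{\mathsf D}
\newcommand{\DynE}{\mathsf E}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Representation type via partial contractions]{Representation type of contraction algebras via partial contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Q.~Wang's classification of contraction algebras of 3-fold flops into finite, tame and wild representation type. The proof uses the fact that idempotent truncations and connected idempotent quotients of contraction algebras are again contraction algebras. It needs neither the classification of contracted preprojective algebras nor covering theory.
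\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Donovan and Wemyss \cite{DW16} attach to a complete local 3-fold flopping contraction $f\colon X\to\operatorname{Spec}R$ a finite-dimensional algebra $\Acon$, its \emph{contraction algebra}. This algebra is symmetric, has one simple module for each exceptional curve, and represents the noncommutative deformations of these curves \cite{DW19a,DW19b}. Flopping a curve replaces it by a derived equivalent algebra \cite{Aug20}. A general hyperplane section gives a Dynkin diagram $\Delta$, a set $\Omega$ of its vertices, and a surjection from $\Acon$ onto the contracted preprojective algebra $\Gamma(\Delta,\Omega)=e_\Omega\Pi_\Delta e_\Omega$.

Tame examples already occur in the work of Burban, Iyama, Keller and Reiten \cite{BIKR08}. The representation type of an arbitrary contraction algebra was determined recently by Wang \cite{Wan26}, whose proof is the only one we know. It begins by finding the representation type of every $\Gamma(\Delta,\Omega)$. That step uses Galois coverings, the Drozd--Mazorchuk classification for truncations of Auslander algebras, the tables of two-point algebras, and a hammock computation in an Auslander--Reiten quiver with 49 vertices. The surface data are then followed through flops, and the cases which survive are lifted to the 3-fold.

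Most of this work can be avoided by truncating the 3-fold algebra instead of its surface quotient. Deleting a vertex of $\Acon$ amounts to contracting a curve, and we show that this creates a loop at every neighbouring vertex. Wildness for four or more curves follows at once, in all Dynkin types together. For fewer curves, we need from the preprojective algebras little more than the quadratic relations of the local algebras $e_i\Pi_\Delta e_i$, which we obtain from their Hilbert series.

We prove the following result, which is \cite[Theorem~1.1]{Wan26}.

\begin{theorem}\label{thm:main}
Let $R$ be a complete local isolated cDV singularity over $\CC$, and let $f\colon X\to\operatorname{Spec}R$ be a flopping contraction, where $X$ has at worst Gorenstein terminal singularities. Write $\Acon$ for its contraction algebra, $(\Delta,\Omega)$ for its surface data, and $n=|\Omega|$.
\begin{enumerate}
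\item \textbf{One curve.} For $n=1$, the algebra $\Acon$ is representation-finite exactly when its quiver has at most one loop, and three or more loops make it wild. With two loops, the surface data and the quadratic relations decide between tame and wild, by the criteria of Proposition~\ref{prop:one}.

\item \textbf{Two curves.} For $n=2$, the algebra $\Acon$ is representation-finite exactly when some iterated flop has a loopless quiver. The data are then of type $\DynA$ or in the orbit of $(\DynD_m,\{m-1,m\})$. In type $\DynA$ and in the orbits listed in Proposition~\ref{prop:orbits}\textup{(1)}, the loops and quadratic relations of a suitable iterated flop decide the representation type, by the criteria of Propositions~\ref{prop:twoA}--\ref{prop:twoleaf}. All other data give wild algebras.

\item \textbf{Three curves.} For $n=3$, the algebra $\Acon$ is representation-infinite. It is tame if $\Delta$ has type $\DynA$ and the nontrivial pairs of Proposition~\ref{prop:threeA} are pairwise disjoint, or if some iterated flop has data $(\DynD_m,\{1,m-1,m\})$ and a loopless quiver. Otherwise it is wild.

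\item \textbf{Four or more curves.} For $n\ge4$, the algebra $\Acon$ is wild.
\end{enumerate}
\end{theorem}

In \cite{Wan26} the criteria are stated for \emph{surviving} data, meaning that no iterated flop has a wild surface quotient. This holds automatically if $\Acon$ is not wild, and we never assume it. We do not reprove the classification of the algebras $\Gamma(\Delta,\Omega)$, which is a separate result of that paper.

Several ideas are taken from \cite{Wan26}: combining flop invariance with the surface quotient and the separated quiver, comparing quadratic relations for one curve, the choice of ordering in Proposition~\ref{prop:twoA}, and the local truncation and weighted filtration in Proposition~\ref{prop:twoleaf}. Weighted degenerations to biserial algebras are also familiar from the theory of weighted surface algebras \cite{ES18}. No result of \cite{Wan26} is assumed.

Section~\ref{sec:prelim} contains four tests for representation type and the geometric facts that we quote. Section~\ref{sec:contract} deals with four or more curves. Section~\ref{sec:DE} narrows down the data of types $\DynD$ and $\DynE$, and Section~\ref{sec:rest} treats what is left.

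\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and compose paths from left to right. Let $B$ be a basic finite-dimensional algebra with radical $J$. The \emph{quiver} and the \emph{loops} of $B$ are those of its Gabriel quiver. We write $[p]$ for the class in $J^2/J^3$ of $p\in J^2$, and $\gr B$ for the graded algebra of the radical filtration. By \cite{Dro80}, \emph{tame} means representation-infinite and not wild.

We use the following standard facts.
\begin{itemize}
\item If a quotient of a truncation $eBe$ is representation-infinite or wild, then so is $B$.
\item Stable equivalence preserves representation type \cite{Kra97}. Hence so does derived equivalence of symmetric algebras \cite{Ric89}.
\item For a finite group $G$ acting on $B$, the skew group algebra $B\rtimes G$ is separably equivalent to $B$, and so has the same representation type \cite[Theorem~6]{Pea17}.
\item Special biserial algebras are not wild \cite{WW85}. An algebra which degenerates to a non-wild algebra is not wild \cite{Gei95}. This applies to the degeneration of $B$ to the graded algebra of any finite multiplicative filtration.
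\end{itemize}
We also need two families of tubular type, defined on the quivers
\[
\mathsf Q_2:\quad
\xymatrix@C=2.5em{1\ar@(ul,dl)[]_{\alpha}\ar@<0.5ex>[r]^{\mu}&2\ar@(ur,dr)[]^{\beta}\ar@<0.5ex>[l]^{\nu}}
\qquad\text{and}\qquad
\xymatrix@C=2.5em{1\ar@<0.5ex>[r]^{a}&2\ar@<0.5ex>[l]^{b}\ar@<0.5ex>[r]^{c}&3\ar@<0.5ex>[l]^{d}}
\]
by the respective relations
\begin{gather}
\alpha\mu=\mu\beta,\quad \nu\alpha=\beta\nu,\quad \mu\nu=\alpha^2,\quad \nu\mu=\lambda\beta^2,\label{eq:tub2}\\
aba=acd,\quad bab=cdb,\quad dba=\lambda dcd,\quad bac=\lambda cdc.\label{eq:tub3}
\end{gather}
For $\lambda\ne0,1$ both algebras are tame \cite{BS03}. They are $\Lambda_3'(\lambda)$ and $A_1(\lambda)$ in the notation of \cite{HS11}.

A quiver is \emph{$2$-regular} if exactly two arrows start, and exactly two end, at each vertex. Examples are a vertex with two loops, the quiver $\mathsf Q_2$, and the doubled triangle.

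\begin{lemma}\label{lem:quiver}
If the quiver of $B$ has a $2$-regular subquiver $Q'$, then $B$ is representation-infinite. If some further arrow starts or ends at a vertex of $Q'$, then $B$ is wild.
\end{lemma}
\begin{proof}
The algebra $B/J^2$ is stably equivalent to the path algebra of its separated quiver \cite[X.2]{ARS95}. The separated quiver of $Q'$ is a union of cycles, and a further arrow produces a component which properly contains a cycle.
\end{proof}

In the next lemma, the generators are allowed to be redundant.

\begin{lemma}\label{lem:weights}
Let $Q'$ be $2$-regular, and let $\CC Q'\to B$ be a surjection sending the arrows into $J$. Let $\mathcal Z$ be a set of paths of length two such that each arrow begins one of them and ends one of them. Suppose that, for some positive integer weights on the arrows, each path in $\mathcal Z$ is equal in $B$ to a linear combination of heavier paths. Then $B$ is not wild. In particular, this holds if $\mathcal Z$ maps into $J^3$.
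\end{lemma}
\begin{proof}
Let $F^k\subseteq B$ be spanned by the paths of weight at least $k$. The graded algebra of this finite filtration is a quotient of the algebra obtained from $\CC Q'$ by killing $\mathcal Z$ and all sufficiently long paths. That algebra is special biserial. For the last assertion, give every arrow weight one.
\end{proof}

Suppose that $B$ is local with two loops, and put $V=J/J^2$. Its space of \emph{quadratic relations} is
\[
K(B):=\ker(V\otimes V\to J^2/J^3).
\]
If $B$ is commutative, we write $\eta\colon\operatorname{Sym}^2V\to J^2/J^3$ for the induced map.

\begin{lemma}\label{lem:local}
Let $B$ be local with two loops.
\begin{enumerate}
\item If $K(B)\subseteq\langle x^2,\,sxy+tyx\rangle$ for a basis $x,y$ of $V$ and scalars $s,t$, then $B$ is wild.
\item If $B$ is commutative, then it is tame when $\ker\eta$ contains a nonsquare, and wild otherwise.
\item If $K(B)$ consists of symmetric tensors, then $B$ is tame when $K(B)$ contains the squares of two independent vectors, and wild otherwise.
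\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we may assume $(s,t)\ne(0,0)$. Then $B$ surjects onto $\CC\langle x,y\rangle/(x^2,\,sxy+tyx,\,(x,y)^3)$, one of the five-dimensional wild algebras of \cite{Rin75}.

The tame cases follow from Lemmas~\ref{lem:quiver} and~\ref{lem:weights}, with $\mathcal Z=\{xy,yx\}$ in (2) and $\mathcal Z=\{x^2,y^2\}$ in (3), for a suitable basis. The other cases reduce to (1). For (2), a vector space of squares has dimension at most one. For (3), the squares form a smooth conic in the projective plane of symmetric tensors, and a linear subspace meeting it in at most one point lies in a tangent line $\langle x^2,xy+yx\rangle$.
\end{proof}

\begin{lemma}\label{lem:Q2}
Suppose that $B$ has quiver $\mathsf Q_2$, with $[\alpha\mu]=[\mu\beta]\ne0$ and $[\nu\alpha]=[\beta\nu]\ne0$. Define subspaces of $\CC^2$ by
\[
L_1=\{(s,t)\mid s[\alpha^2]+t[\mu\nu]=0\},\qquad
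L_2=\{(s,t)\mid s[\beta^2]+t[\nu\mu]=0\}.
\]
If $L_1+L_2$ lies in a coordinate axis, then $B$ is wild. If it does not, and $L_1,L_2$ are nonzero, then $B$ is tame.
\end{lemma}
\begin{proof}
For $(s,t)\ne(0,0)$ and $k\ge3$, let $\mathbb Z/2$ act on $\CC[x,w]/(sx^2+tw^2,(x,w)^k)$ by $w\mapsto-w$, and let $B_{s,t}^k$ be the skew group algebra. Writing $x=\alpha+\beta$ and $w=\mu+\nu$ presents $B^k_{s,t}$ as $\CC\mathsf Q_2$ modulo the paths of length $k$ and
\[
\alpha\mu-\mu\beta,\qquad\nu\alpha-\beta\nu,\qquad s\alpha^2+t\mu\nu,\qquad s\beta^2+t\nu\mu .
\]
By Lemma~\ref{lem:local}(2), it is wild exactly when $st=0$. If $L_1+L_2$ lies in the axis $\CC(s,t)$, then $B$ surjects onto $B_{s,t}^3$ and is wild.

In the other case, choose nonzero vectors $(s_i,t_i)\in L_i$ which do not lie on a common axis. By Lemma~\ref{lem:quiver}, it is enough to show that $\gr B$ is not wild. If all four coordinates are nonzero, then after rescaling $\nu$ the algebra $\gr B$ satisfies \eqref{eq:tub2} for some $\lambda\ne0$. So it is a quotient of a tame algebra, namely the one of tubular type if $\lambda\ne1$, and some $B^k_{1,-1}$ if $\lambda=1$.

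If some coordinate is zero, then after possibly exchanging the vertices we have $t_1s_2\ne0=s_1t_2$. Thus $\mu\nu=c\alpha^2$ and $\beta^2=c'\nu\mu$ in $\gr B$, with $cc'=0$. Give $\alpha$ weight $2$ and $\beta$ weight $3$. Give $\mu$ and $\nu$ weight $4$ if $c=0$, and weight $1$ otherwise. Lemma~\ref{lem:weights} applies with $\mathcal Z=\{\alpha\mu,\mu\nu,\nu\alpha,\beta^2\}$.
\end{proof}

\subsection{Contraction algebras}

From now on $f$ is as in Theorem~\ref{thm:main}, $\mathfrak m$ is the maximal ideal of $R$, and $A=\Acon$ has radical $J$. We index the exceptional curves $C_i$ by $i\in\Omega$. By definition, $A$ is the stable endomorphism algebra of the basic rigid Cohen--Macaulay generator $R\oplus\bigoplus_{i\in\Omega}N_i$ attached to $f$. The ring $R$ acts centrally on $A$. For $U\subseteq\Omega$, put $e_U=\sum_{i\in U}e_i$ and $A_U=A/A(1-e_U)A$. We quote the following facts.

\begin{enumerate}
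\item[(G1)] The algebra $A$ is symmetric \cite[7.1]{BIKR08}. Iterated flops give derived equivalent algebras \cite[Theorem~4.12]{Aug20}, and so preserve the representation type.

\item[(G2)] Every basic rigid generator comes from a flopping contraction \cite[4.13]{Wem18}. Hence $e_UAe_U$ is a contraction algebra for every nonempty $U$.

\item[(G3)] The algebra $A_U$ represents the simultaneous noncommutative deformations of the sheaves $\mathcal O_{C_i}(-1)$, $i\in U$ \cite{DW19a,DW19b}. If $\bigcup_{i\in U}C_i$ is connected, $A_U$ is therefore the contraction algebra of the morphism which contracts just these curves. In particular, it is symmetric.

\item[(G4)] For $i\ne j$, the quiver of $A$ has one arrow $i\to j$ if $C_i$ meets $C_j$, and none otherwise \cite[2.15]{Wem18}.
\end{enumerate}

\subsection{Contracted preprojective algebras}

The diagram $\DynD_m$ is the chain $1,2,\dots,m-2$ with both $m-1$ and $m$ joined to $m-2$. The diagram $\DynE_m$ is the chain $1,3,4,\dots,m$ with $2$ joined to $4$. Surface data are considered up to diagram automorphisms. Let $\delta_i$ be the coefficient of $i$ in the highest root of $\Delta$. For $i\in\Omega$, let $\Delta_i$ be the connected component of $i$ in the diagram obtained from $\Delta$ by deleting $\Omega\setminus\{i\}$.

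\begin{enumerate}
\item[(G5)] For general $g\in\mathfrak m$, the module $N_i/gN_i$ corresponds to the vertex $i$ under the McKay correspondence for $R/gR$. Thus $N_i$ has rank $\delta_i$, and $A/gA\cong\Gamma:=\Gamma(\Delta,\Omega)$; see \cite[(3.C)]{DW16} and \cite[Section~3]{DW19a}. The truncation $e_UAe_U$ has data $(\Delta,U)$. Two curves $C_i,C_j$ meet exactly when the path from $i$ to $j$ in $\Delta$ contains no other vertex of $\Omega$.

\item[(G6)] Flopping $C_i$ replaces $i\in\Omega$ by its image under the Dynkin involution of $\Delta_i$ \cite[Section~4]{NW}. This involution is the reflection of the diagram in types $\DynA_k$, $\DynD_{2k+1}$ and $\DynE_6$, and the identity otherwise.

\item[(G7)] In type $\DynA$, put $S=\CC[[x,y]]$ and number the curves $1,\dots,n$. Then $R=S[[u,v]]/(uv-f_0\cdots f_n)$ and $N_i=(u,f_0\cdots f_{i-1})$, for pairwise coprime nonunits $f_i\in S$. Flopping $C_i$ exchanges $f_{i-1}$ and $f_i$ \cite{IW18}.
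\end{enumerate}

We note three consequences. First, the loops of $\Gamma$ at $i$ are those of
\begin{equation}\label{eq:loops}
\Gamma/\Gamma(1-e_i)\Gamma=e_i\Pi_{\Delta_i}e_i .
\end{equation}
Secondly, since $g$ is central, the elements $ge_i$ span the kernel of $J/J^2\to\rad\Gamma/\rad^2\Gamma$. If $g\in J^2$, they span the kernel of $J^2/J^3\to\rad^2\Gamma/\rad^3\Gamma$.

Thirdly, in type $\DynA$, Kn\"orrer periodicity \cite{Kno87} replaces $N_i$ by the module $S/(f_0\cdots f_{i-1})$ over $S/(f_0\cdots f_n)$. The projections and the multiplications by $f_i$ between these cyclic modules give arrows $a_i\colon i\to i+1$ and $b_i\colon i+1\to i$. Dividing out the maps which factor through the free module, we obtain
\begin{equation}\label{eq:typeA}
\begin{gathered}
a_ib_i=f_ie_i,\qquad b_ia_i=f_ie_{i+1},\\
e_iAe_j\cong e_jAe_i\cong S/(f_0\cdots f_{i-1},\,f_j\cdots f_n)\qquad(i\le j).
\end{gathered}
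\end{equation}
Each of these $S$-modules is generated by the shortest path. In particular, $A_{\{i\}}=S/(f_{i-1},f_i)$.

\subsection{Main strategy}

The proof has three steps.
\begin{itemize}
\item \textbf{Step 1: contract a curve.} This shows that a non-wild algebra has $n\le3$, and that a representation-finite one has $n\le2$.
\item \textbf{Step 2: restrict the surface data.} In types $\DynD$ and $\DynE$ we exclude single vertices by Hilbert series. Pairs and triples are then excluded by truncation and flops.
\item \textbf{Step 3: apply the tests.} For the remaining data, central elements supply the relations required in Lemmas~\ref{lem:weights}--\ref{lem:Q2}.
\end{itemize}

\section{Contraction algebras under partial contractions}\label{sec:contract}

Call two vertices \emph{neighbours} if their curves meet. The resulting graph on $\Omega$ is connected.

\begin{lemma}\label{lem:contract}
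Let $k\in\Omega$ and $A'=(1-e_k)A(1-e_k)$. In the quiver of $A'$, every neighbour of $k$ carries a loop, and any two neighbours of $k$ are joined by arrows in both directions.
\end{lemma}
\begin{proof}
Let $i$ be a neighbour of $k$. Killing all other vertices of $A'$ leaves the local algebra $e_iA_{\{i,k\}}e_i$. The projective module $e_iA_{\{i,k\}}$ is not simple, because there is an arrow $i\to k$. Since $A_{\{i,k\}}$ is symmetric by (G3), the socle of this module is isomorphic to its top. Hence $\dim e_iA_{\{i,k\}}e_i\ge2$, and $A'$ has a loop at $i$.

If $j$ is another neighbour of $k$, then the path from $i$ to $j$ in $\Delta$ contains no vertex of $\Omega$ outside $\{i,j,k\}$. By (G2), (G4) and (G5), the algebra $A'$ has arrows $i\to j$ and $j\to i$.
\end{proof}

\begin{proposition}\label{prop:many}
The algebra $A$ is representation-infinite if $n\ge3$, and wild if $n\ge4$.
\end{proposition}
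\begin{proof}
If $n\ge3$, some vertex $k$ has two neighbours. By Lemma~\ref{lem:contract}, the quiver of $(1-e_k)A(1-e_k)$ contains $\mathsf Q_2$. This quiver is connected and has $n-1$ vertices, so both claims follow from Lemma~\ref{lem:quiver}.
\end{proof}

\section{Surface data of types $\DynD$ and $\DynE$}\label{sec:DE}

\subsection{One vertex}

Let $H_k$ be the matrix whose $(i,j)$-entry is the dimension of the length $k$ part of $e_i\Pi_\Delta e_j$, and let $\mathsf M$ be the adjacency matrix of $\Delta$. By \cite[Theorem~2.3]{MOV06},
\[
H_0=1,\qquad H_1=\mathsf M,\qquad H_{k+1}=\mathsf MH_k-H_{k-1}
\]
until the zero matrix is reached, and all later $H_k$ vanish. For example, the successive layers of $e_1\Pi_{\DynE_6}$ are
\begin{equation}\label{eq:E6}
1\mid3\mid4\mid2,5\mid4,6\mid3,5\mid1,4\mid2,3\mid4\mid5\mid6 .
\end{equation}
Grade $P=e_i\Pi_\Delta e_i$ by half the path length. The recursion gives the following Hilbert series of $P$.
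\[
\begin{array}{c|l}
(\DynD_m,i),\ i\le m-2&(1+q+\dots+q^{i-1})(1+q^{m-1-i})\\ \hline
(\DynE_6,2)&1+q^2+q^3+q^5\\
(\DynE_7,1)&1+q^3+q^5+q^8\\
(\DynE_8,8)&1+q^5+q^9+q^{14}\\ \hline
(\DynE_6,4)&1+2q+3q^2+\cdots\\ \hline
(\DynE_6,3)&1+q+q^2+2q^3+q^4\\
(\DynE_7,6)&1+q+q^3+2q^4+q^5+q^7+q^8\\
(\DynE_7,3)&1+q+q^2+2q^3+2q^4+\cdots\\
(\DynE_8,7)&1+q+q^4+2q^5+q^6+q^8+\cdots\\ \hline
(\DynE_7,2)&1+q^2+q^3+q^4+q^5+\cdots\\
(\DynE_8,1)&1+q^3+q^5+q^6+q^8+\cdots
\end{array}
\]
The vertices with $\delta_i=1$ are all those of $\DynA_m$, the vertices $1,m-1,m$ of $\DynD_m$, the vertices $1,6$ of $\DynE_6$, and the vertex $7$ of $\DynE_7$. Among the others we single out two lists:
\begin{align*}
\mathrm{(I)}\quad&(\DynD_m,2),\ (\DynE_6,2),\ (\DynE_7,1),\ (\DynE_8,8);\\
\mathrm{(II)}\quad&(\DynD_m,m-2)\text{ with }m\ge5,\ (\DynE_6,3),\ (\DynE_6,5),\ (\DynE_7,6).
\end{align*}

\begin{lemma}\label{lem:vertex}
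Suppose that $\delta_i\ge2$. Then $P$ has at least two loops, and it is wild unless $(\Delta,i)$ is in one of the lists. If $P$ has exactly two loops, then $K(P)=\langle x^2,y^2,xy+yx\rangle$ for list \textup{(I)} and $K(P)=\langle x^2,y^2\rangle$ for list \textup{(II)}, in suitable generators.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quiver}, we may assume that $P$ has at most two loops.

In list (I), the vertex $i$ corresponds to the natural representation of the binary polyhedral group $G\subset\mathrm{SL}_2(\CC)$. Thus $P$ is the algebra of $G$-equivariant $2\times2$ matrices over $\CC[u,v]$, modulo those which factor through trivial representations \cite{Aus86}. Let $F$ be a homogeneous invariant of degree $d>0$. The columns of
\[
T=\begin{pmatrix}u&-F_v\\ v&F_u\end{pmatrix}
\]
are equivariant vector fields, and $T\cdot\operatorname{adj}T=d\cdot F\cdot\mathrm{id}$. Hence $F$ acts as zero on $P$. The Cayley--Hamilton identity $z^2=\operatorname{tr}(z)z-\det z$ now gives $z^2=0$ for all $z\in\rad P$. Since $\dim P=4$, the algebra $P$ is the exterior algebra on two generators.

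In each case below, the Hilbert series forces two generators. We take them homogeneous, with $\deg x\le\deg y$, so that $K(P)$ is graded. If $i$ is the $k$-th vertex of an arm, counted from its free end, then the preprojective relations show that the $2$-cycle at $i$ towards that end has vanishing $k$-th power. Wildness will always follow from Lemma~\ref{lem:local}(1).

\emph{The cases $(\DynD_m,m-2)$ with $m\ge5$, and $(\DynE_6,4)$.} Both generators have degree one, and a $2$-cycle through a leaf has square zero. Since $\dim P_2$ is $2$ and $3$ respectively, $K(P)$ is $\langle x^2,y^2\rangle$ and $\langle x^2\rangle$ respectively. The second algebra is wild.

\emph{The cases $(\DynE_6,3)$, $(\DynE_7,6)$, $(\DynE_7,3)$, $(\DynE_8,7)$.} Here $\deg x=1$ and $x^2=0$, and $y$ has degree $\ell=2,3,2,4$ respectively. As $\dim P_{\ell+1}=2$, the classes $[xy]$ and $[yx]$ are independent. So $K(P)$ is $\langle x^2,y^2\rangle$ if $[y^2]=0$, and is $\langle x^2\rangle$ otherwise. The space $P_{2\ell}$ is spanned by $y^2$, together with $xyx$ when $\ell=2$. Its dimension shows that $[y^2]\ne0$ in the last two cases, which are therefore wild, and that $y^2=0$ for $(\DynE_7,6)$.

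For $(\DynE_6,3)$, take the arrows $a\colon3\to4$ and $b\colon4\to3$, and let $c$ be the $2$-cycle at $4$ through $2$. We may take $x=ab$ and $y=acb$. With a suitable sign for $c$, the $2$-cycle at $4$ through $5$ is $\pm(ba+c)$. Using $c^2=x^2=0$, we find
\[
0=a(ba+c)^3b=xyx+y^2 .
\]
Hence $[y^2]=0$. The case $(\DynE_6,5)$ is symmetric to this one.

\emph{The cases $(\DynE_7,2)$, $(\DynE_8,1)$, and $(\DynD_m,3)$ with $m\ge6$.} We claim that $[x^2]\ne0$ and that $[xy],[yx]$ are not both zero. Then $K(P)\subseteq\langle y^2,sxy+tyx\rangle$ for some $s,t$, and $P$ is wild. In the first two cases the generators have degrees $2,3$ and $3,5$. The degrees of $x^2$ and $xy$ occur in $P$ and are less than $3\deg x$, which proves the claim. For $(\DynD_m,3)$ we have $\deg x=1$ and $x^3=0$, while $x^2\ne0$ in the quotient $e_3\Pi_{\DynA_5}e_3=\CC[x]/(x^3)$. Hence $\deg y=m-4$. The space $P_{m-3}$ is nonzero, and the only words of this degree are $xy$, $yx$ and $x^{m-3}=0$. The claim follows again.

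Finally, passing to a subdiagram containing $i$ replaces $P$ by a quotient, and every remaining case contains a wild one found above. Namely, $(\DynD_m,i)$ with $3<i\le m-3$ contains $(\DynD_{m-i+3},3)$. The vertex $4$ of $\DynE_7$ or $\DynE_8$ gives $(\DynE_6,4)$, and the vertex $5$ gives $(\DynD_6,3)$. The vertices $2,3,6$ of $\DynE_8$ give $(\DynE_7,2)$, $(\DynE_7,3)$ and $(\DynD_7,3)$.
\end{proof}

\subsection{Two and three vertices}

\begin{proposition}\label{prop:orbits}
Suppose that $A$ is not wild and that $\Delta$ has type $\DynD$ or $\DynE$.
\begin{enumerate}
\item If $n=2$, then after at most one flop the data are among
\begin{gather*}
(\DynD_m,\{m-1,m\}),\qquad(\DynE_6,\{1,6\}),\\
(\DynD_m,\{1,2\}),\quad(\DynD_m,\{m-2,m-1\}),\quad(\DynE_6,\{1,3\}),\quad(\DynE_7,\{6,7\}).
\end{gather*}
\item If $n=3$, then after at most one flop the data are $(\DynD_m,\{1,m-1,m\})$.
\end{enumerate}
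\end{proposition}
\begin{proof}
By Lemma~\ref{lem:vertex}, the set $\Omega$ lies in $\{1,2,m-2,m-1,m\}$ for $\DynD_m$, avoids $4$ for $\DynE_6$, lies in $\{1,6,7\}$ for $\DynE_7$, and lies in $\{8\}$ for $\DynE_8$.

(1) Consider the pairs
\begin{gather*}
(\DynD_m,\{1,m-2\})\ (m\ge5),\qquad(\DynD_m,\{2,m-2\})\ (m\ge6),\\
(\DynE_6,\{1,5\}),\qquad(\DynE_7,\{1,6\}).
\end{gather*}
For the larger vertex $i$, the pair $(\Delta_i,i)$ has the form $(\DynD_k,k-2)$ or $(\DynD_k,2)$. By \eqref{eq:loops} and Lemma~\ref{lem:vertex}, there are at least two loops at $i$, so these pairs are excluded by Lemma~\ref{lem:quiver}. Flopping the smaller vertex sends $(\DynD_5,\{2,3\})$, $(\DynE_6,\{2,5\})$ and $(\DynE_6,\{3,5\})$ to the excluded sets $\{1,3\}$, $\{1,5\}$ and $\{4,5\}$.

Up to automorphisms, this leaves the pairs in the statement and four more. These are sent to listed pairs by the flops
\begin{gather*}
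\{1,m-1\}\to\{m-1,m\}\quad\text{and}\quad\{2,m-1\}\to\{m-2,m-1\}\quad\text{in }\DynD_m,\\
\{1,2\}\to\{1,3\}\quad\text{in }\DynE_6,\qquad\{1,7\}\to\{6,7\}\quad\text{in }\DynE_7 .
\end{gather*}

(2) By (G2), the set $\Omega$ contains none of the excluded pairs. The candidates are therefore $(\DynE_6,\{1,2,6\})$ and, in $\DynD_m$, the sets $\{1,2,m-1\}$ and $\{i,m-1,m\}$ with $i\in\{1,2,m-2\}$. For $(\DynE_6,\{1,2,6\})$, and for $(\DynD_m,\{2,m-1,m\})$ with $m\ge5$, the quiver contains a doubled triangle. It also has a loop at $2$ by \eqref{eq:loops}, since $2$ is a leaf of $\Delta_2=\DynD_4$ or an interior vertex of $\Delta_2=\DynA_{m-2}$. Lemma~\ref{lem:quiver} excludes these two cases. Finally, flopping $\{1,2,m-1\}$ at $2$, or $\{m-2,m-1,m\}$ at $m-2$, gives $\{1,m-1,m\}$.
\end{proof}

\section{Representation type of the remaining cases}\label{sec:rest}

\subsection{One exceptional curve}

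\begin{proposition}\label{prop:one}
Let $\Omega=\{i\}$. Then $A$ is representation-finite if it has at most one loop, and wild if it has at least three. Suppose that it has exactly two.
\begin{enumerate}
\item Let $\delta_i=1$, as is the case whenever $\Gamma$ has at most one loop. Then $A$ is commutative. It is wild if $\ker\eta$ is zero or is spanned by a square, and tame otherwise.
\item In list \textup{(I)}, $\dim J^2/J^3$ is $1$ or $2$. For dimension $1$, the algebra $A$ is tame. For dimension $2$, it is tame if $K(A)$ contains the squares of two independent vectors, and wild otherwise.
\item In list \textup{(II)}, $\dim J^2/J^3$ is $2$ or $3$, and $A$ is tame or wild respectively.
\item In all other cases $A$ is wild.
\end{enumerate}
\end{proposition}
\begin{proof}
With at most one loop, $A$ is a quotient of $\CC[[x]]$. With three or more, Lemma~\ref{lem:quiver} applies. Now suppose that there are two loops. If $\delta_i=1$, then $N_i$ has rank one over the normal domain $R$. So $A$ is a quotient of $\operatorname{End}_R(N_i)=R$, and Lemma~\ref{lem:local}(2) gives (1).

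If $\delta_i\ge2$, then Lemma~\ref{lem:vertex} gives (4) and shows that $\Gamma$ also has exactly two loops. Hence $g\in J^2$, and $K(A)$ has codimension at most one in $K(\Gamma)$. Now (2) and (3) follow from Lemmas~\ref{lem:vertex} and~\ref{lem:local}(3).
\end{proof}

\subsection{Two exceptional curves}

We rename the vertices $1,2$, with arrows $\mu\colon1\to2$ and $\nu\colon2\to1$. If there are no loops, then $A$ is a Nakayama algebra, and so is representation-finite. We call $\alpha\mu,\mu\beta,\beta\nu,\nu\alpha$ the \emph{mixed} paths of $\mathsf Q_2$. If $A$ is a quotient of $\CC\mathsf Q_2$ as in Lemma~\ref{lem:weights} and all four mixed classes vanish, then that lemma shows that $A$ is not wild.

\subsubsection*{Type $\DynA$}

\begin{proposition}\label{prop:twoA}
Let $n=2$ and let $\Delta$ have type $\DynA$. After suitable flops, exactly one of the following holds.
\begin{enumerate}
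\item There are no loops, and $A$ is representation-finite.
\item The quiver is $\mathsf Q_2$, all mixed classes vanish, and $A$ is tame.
\item The quiver is $\mathsf Q_2$, all mixed classes are nonzero, $0\ne[\mu\nu]\in\CC^\times[\alpha^2]$ and $0\ne[\nu\mu]\in\CC^\times[\beta^2]$. Here $A$ is tame.
\item Some vertex has two loops, or the quiver is $\mathsf Q_2$ with all mixed classes nonzero and $[\mu\nu]=[\nu\mu]=0$. Here $A$ is wild.
\end{enumerate}
\end{proposition}
\begin{proof}
If two of the plane curves $f_i=0$ are singular, make them consecutive. By \eqref{eq:typeA}, some vertex then has two loops, and $A$ is wild by Lemma~\ref{lem:quiver}.

Otherwise, among the orderings with $f_0,f_2$ smooth, choose one which maximises $r=\dim S/(f_0,f_2)$. Put $p_i=\dim S/(f_{i-1},f_i)$ for $i=1,2$. Choose the coordinate $x$ generally, and set $\alpha=xe_1$ and $\beta=xe_2$. By \eqref{eq:typeA},
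\[
e_iAe_i\cong\CC[x]/(x^{p_i+r}),\qquad e_1Ae_2\cong e_2Ae_1\cong\CC[x]/(x^r),
\]
and $\mu\nu$, $\nu\mu$ are unit multiples of $\alpha^{p_1}$, $\beta^{p_2}$.

If $f_1$ is smooth, then $p_i\le r$, so $p_1=p_2=\dim S/(f_0,f_1,f_2)$. If $f_1$ is singular, then $p_1,p_2\ge2$. If moreover $r\ge2$, then $f_0$ and $f_2$ have the same tangent line. Each of the conditions $p_1=2$ and $p_2=2$ then says that the quadratic part of $f_1$ is nonzero on this line. So there are four possibilities:
\begin{gather*}
p_1=p_2=1;\qquad p_1,p_2\ge2,\ r=1;\\
p_1=p_2=2,\ r\ge2;\qquad p_1,p_2\ge3,\ r\ge2.
\end{gather*}
They give the quivers and relations of (1)--(4), in this order. The representation type in (1) and (2) follows from the remarks above and Lemma~\ref{lem:quiver}. In (3) and (4) we have $[\alpha^2],[\beta^2]\ne0$, and Lemma~\ref{lem:Q2} applies because $x$ is central.
\end{proof}

\subsubsection*{Two modules of rank one}

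In the next two propositions, $\delta_i=1$ at both vertices. Hence $e_iAe_i=Re_i$, and (G4) with Nakayama's lemma gives $e_1Ae_2=R\mu$ and $e_2Ae_1=R\nu$.

\begin{proposition}\label{prop:twoD}
For the data $(\DynD_m,\{m-1,m\})$, each vertex has at most one loop. The algebra $A$ is representation-finite if there are no loops, and tame if there is exactly one. If the quiver is $\mathsf Q_2$, then $A$ is tame when all mixed classes vanish, and wild otherwise.
\end{proposition}
\begin{proof}
By \eqref{eq:loops}, $\Gamma$ has no loops. So $A$ is a quotient of $\CC\mathsf Q_2$, with $\alpha=ge_1$ and $\beta=ge_2$. Passing to the subdiagram $\DynD_4$ shows that $e_i\Gamma e_i\ne\CC$. Hence $\mu\nu$ and $\nu\mu$ are nonzero generators of these local algebras, and do not lie in $\rad^3\Gamma$.

Suppose that there is a loop, say $\alpha\notin J^2$. Then $\alpha$ and $\mu\nu$ are independent modulo $\rad^2(e_1Ae_1)$, as one sees by reducing first modulo $J^2$ and then modulo $g$. Thus $e_1Ae_1$ has two loops, and $A$ is representation-infinite.

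Since the $N_i$ have rank one, $\mu\nu=ye_1$ and $\nu\mu=ye_2$ for a single element $y\in\mathfrak m$. With $\mathfrak a=\mathfrak m^2+(y)$, it follows that $e_1J^3e_2=\mathfrak a\mu$ and $e_2J^3e_1=\mathfrak a\nu$. As $A$ is symmetric, the $R$-modules $R\mu$ and $R\nu$ are dual and have the same annihilator. Therefore the classes $[g\mu]=[\alpha\mu]=[\mu\beta]$ and $[g\nu]=[\beta\nu]=[\nu\alpha]$ are both zero or both nonzero.

If they are zero, then $A$ is not wild. This includes the case of a single loop, where $\alpha$ or $\beta$ lies in $J^2$. If they are nonzero, then the quiver is $\mathsf Q_2$, and reduction modulo $g$ gives $L_1+L_2\subseteq\CC(1,0)$. So $A$ is wild by Lemma~\ref{lem:Q2}.
\end{proof}

\begin{proposition}\label{prop:twoE}
For the data $(\DynE_6,\{1,6\})$, the algebra $A$ is wild if some vertex has two loops. Otherwise its quiver is $\mathsf Q_2$, and it is tame except in the following two cases, where it is wild:
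\begin{enumerate}
\item $[\mu\nu]=[\nu\mu]=0$, while $[\alpha^2]$ and $[\beta^2]$ are nonzero;
\item $[\alpha^2]=[\beta^2]=0$, while $[\mu\nu]$ and $[\nu\mu]$ are nonzero.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:E6} and the diagram automorphism, $e_i\Gamma e_j$ has a basis of two paths, of lengths $0,6$ if $i=j$ and $4,10$ if $i\ne j$. Together with (G4), this shows that $\Gamma$ has quiver $\mathsf Q_2$, that $\rad^2\Gamma$ is spanned by the two paths of length $10$, and that $\rad^3\Gamma=0$. Any further loop makes $A$ wild by Lemma~\ref{lem:quiver}.

If there is no further loop, then $g\in J^2$. Take $\alpha=xe_1$ and $\beta=xe_2$ for a general $x\in\mathfrak m$. Then $[\alpha\mu]=[\mu\beta]$ and $[\nu\alpha]=[\beta\nu]$, and both classes are nonzero because their images span $\rad^2\Gamma$. The space $e_i(J^2/J^3)e_i$ is spanned by $[ge_i]$, so $L_1,L_2\ne0$. The statement is now Lemma~\ref{lem:Q2}.
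\end{proof}

\subsubsection*{A leaf and its neighbour}

Each of the last four pairs in Proposition~\ref{prop:orbits}(1) consists of a leaf of $\Delta$ and the adjacent vertex. We call the leaf $2$ and the adjacent vertex $1$. The latter belongs to list (I) or (II).

\begin{proposition}\label{prop:twoleaf}
For these four pairs, $A$ is tame if there is exactly one loop $\alpha$ at the vertex $1$ and $[\alpha^2]=0$. Otherwise $A$ is wild.
\end{proposition}
\begin{proof}
Let $\mu,\nu$ lift the arrows of $\Pi_\Delta$, and put $z=\mu\nu$ and $\beta=ge_2$. The preprojective relation at the leaf gives $\nu\mu\in\beta A$, and $\Gamma$ has no loop at $2$. By Lemma~\ref{lem:vertex}, $P=e_1\Gamma e_1$ needs at least two generators. So $A$ is representation-infinite, and $\Gamma$ has a loop at $1$.

Two loops at $1$ make $A$ wild, so assume that $\alpha$ is the only one. Then $ge_1\in J^2$, and $\alpha,\beta,\mu,\nu$ present $A$ as a quotient of $\CC\mathsf Q_2$. Since $\mu\beta^k\nu=g^kz$, the local algebra $E=e_1Ae_1$ is generated by $\alpha$ and $z$. Thus $E$ and $P$ both have exactly two loops, and $K(E)\subseteq K(P)$ consists of symmetric tensors.

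If $A$ is not wild, then Lemma~\ref{lem:local}(3) gives a scalar $c$ with $(\alpha+cz)^2\in\rad^3E\subseteq J^3$. As $z\in J^2$, we get $[\alpha^2]=0$.

Conversely, suppose that $[\alpha^2]=0$. Then $[ge_1]$ is a multiple of $[z]$. The image of $z$ in $\Pi_\Delta$ is a nonzero path of length two, so it does not lie in $\rad^3\Gamma$. Hence $ge_1\in J^3$, and we have
\[
\alpha^2\in J^3,\qquad\nu\mu\in\beta A,\qquad\mu\beta=g\mu\in J^4,\qquad\beta\nu=\nu g\in J^4 .
\]
Lemma~\ref{lem:weights} applies to these four paths, with weight $2$ on $\alpha,\mu,\nu$ and weight $5$ on $\beta$.
\end{proof}

\subsection{Three exceptional curves}

By Proposition~\ref{prop:many}, it remains only to decide whether $A$ is wild.

\subsubsection*{Type $\DynA$}

Call a pair $\{i,j\}\subset\{0,1,2,3\}$ \emph{nontrivial} if $S/(f_i,f_j)\ne\CC$. This local algebra is the one-curve quotient $A_{\{k\}}$ of any iterated flop in which $f_i$ and $f_j$ occupy the positions $k-1$ and $k$.

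\begin{proposition}\label{prop:threeA}
Let $n=3$ and let $\Delta$ have type $\DynA$. Then $A$ is tame if the nontrivial pairs are pairwise disjoint, and wild otherwise.
\end{proposition}
\begin{proof}
If two nontrivial pairs meet, flop until they are $\{0,1\}$ and $\{1,2\}$. There are then loops at the vertices $1$ and $2$, and $A$ is wild by Lemma~\ref{lem:quiver}.

Otherwise, flop until the nontrivial pairs are among $\{0,1\}$ and $\{2,3\}$. We can then use $x=f_1$ and $y=f_2$ as coordinates. Since $\{0,2\}$, $\{1,3\}$ and $\{0,3\}$ are trivial, we have, up to units,
\[
f_0=x-\phi(y),\qquad f_3=y-\psi(x),\qquad\phi'(0)\psi'(0)\ne1 .
\]
Write $a,b,c,d$ for $a_1,b_1,a_2,b_2$, and add the possibly redundant loops $\alpha=ye_1$ and $\beta=xe_3$. By \eqref{eq:typeA}, $A$ is a quotient of the path algebra of this $2$-regular quiver, and
\[
\begin{aligned}
ab&=\phi(\alpha),&\qquad\alpha a&=acd,&\qquad b\alpha&=cdb,\\
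dc&=\psi(\beta),&\beta d&=dba,&c\beta&=bac.
\end{aligned}
\]
Suppose that $\phi'(0)=0$. Give $a,b$ weight $4$, give $c,d$ weight $3$, and give $\alpha,\beta$ weights $5,7$. Then Lemma~\ref{lem:weights} applies to the six left-hand sides. The case $\psi'(0)=0$ is symmetric.

If both derivatives are nonzero, then $\alpha$ and $\beta$ are power series in $ab$ and $dc$. Eliminate them, and replace $c$ by $\phi'(0)c$. Then $\gr A$ satisfies \eqref{eq:tub3} with $\lambda^{-1}=\phi'(0)\psi'(0)\ne0,1$, so again $A$ is not wild.
\end{proof}

\subsubsection*{Type $\DynD$}

\begin{proposition}\label{prop:threeD}
For the data $(\DynD_m,\{1,m-1,m\})$, the algebra $A$ is wild if it has a loop, and tame otherwise.
\end{proposition}
\begin{proof}
Apart from loops, the quiver is the doubled triangle. So a loop makes $A$ wild by Lemma~\ref{lem:quiver}.

Suppose that there are no loops, so that $e_iJe_i\subseteq J^2$ for all $i$. For $i\ne j$, the contraction algebra $(e_i+e_j)A(e_i+e_j)$ has a single arrow $i\to j$. This says that
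\[
e_iJe_i\cdot e_iAe_j+e_iAe_j\cdot e_jJe_j
\]
has codimension one in $e_iAe_j$. This subspace lies in $J^3$, and $e_iJ^2e_j$ also has codimension one. Hence $e_iJ^2e_j\subseteq J^3$. Now apply Lemma~\ref{lem:weights} to the six paths of length two with distinct endpoints.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:one}, and part (4) is contained in Proposition~\ref{prop:many}. For the other parts we may flop freely, by (G1).

For $n=2$, Proposition~\ref{prop:orbits}(1) reduces every non-wild case to one of Propositions~\ref{prop:twoA}--\ref{prop:twoleaf}. The only representation-finite algebras there are the loopless ones of Propositions~\ref{prop:twoA} and~\ref{prop:twoD}. Conversely, a loopless two-curve algebra is a Nakayama algebra. This proves (2).

Part (3) follows from Propositions~\ref{prop:many}, \ref{prop:orbits}(2), \ref{prop:threeA} and~\ref{prop:threeD}.
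\end{proof}

\end{document}
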